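\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Lx}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\um}{\ensuremath{\mu\mathrm{m}}}

\begin{document}

\title{Cancellation of Distributed-Absorption Loss\\
and the Diffusion Limit of Homodyne Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random depth at which a photodiode absorbs photons acts as a frequency-dependent loss in homodyne detection, and has been regarded as an unavoidable cost of a thick absorber. We show that this loss can be canceled exactly, for any absorber thickness and absorption profile. Two transparent layers, which the carriers cross at half speed in half a period, remove it at a chosen frequency. Multilayers suppress it exponentially over a band, and a unique velocity profile removes it at all frequencies. Carrier diffusion then sets the limit. For weak diffusion, we determine the minimum loss over all planar structures built around a given absorber and all linear electrical readouts, by a lower bound and a matching construction. The low-loss bandwidth scales with the absorber thickness $L$ as $L^{-1/2}$ instead of $L^{-1}$. For a model of a 100\,\um{} Si absorber at 860\,nm, the excess loss at 500\,MHz is 17\% in a PIN photodiode and at most 3.0\% with the two layers, diffusion included.
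\end{abstract}

\maketitle

\section{Introduction}
Continuous-variable quantum information is read out by optical homodyne detection \cite{Yuen}. Fault-tolerant protocols need strong squeezing \cite{Menicucci} and tolerate little detection loss, while their clock rate is set by the detection bandwidth. Fast detection of quantum light has advanced along several lines. Integrated detectors have observed squeezing up to 9\,GHz \cite{Tasker}, and a detector with near-unity quantum efficiency has been operated in the gigahertz range \cite{Wilken}. Optimized temporal filters reduce the effect of electronic noise \cite{Yoon}. Optical preamplification, which conceals the inefficiency of a fast photodiode, has reached 43\,GHz \cite{Inoue}. The photodiode itself still trades efficiency for speed; a recent waveguide device for this purpose has 37\,GHz of bandwidth and 57\% of efficiency \cite{Bullock}. We ask how much loss a given absorber necessarily causes at a given frequency.

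Sun \textit{et al.} identified distributed absorption and carrier scattering as sources of excess photocurrent noise \cite{Sun}. Serikawa and Furusawa showed that the former is equivalent to an optical loss in homodyne detection, and measured it at 14\% for a Si photodiode at 500\,MHz \cite{SF}. They concluded that the loss is inevitable in a thick absorber, with a minimum fixed by the absorption coefficient and the saturated carrier velocities. The corresponding timing fluctuation of particle sensors has been calculated for given geometries \cite{Riegler}, and the phase noise of layered photodiodes has been computed numerically \cite{Mahabadi}. Transparent drift layers are used to balance transit times and reduce capacitance \cite{Effenberger}. To our knowledge, neither an exact cancellation of the loss nor a lower bound that holds for all designs has been given.

In this paper, we give both. The current of a photocarrier pair starts at the moment of absorption, and in a uniform absorber only its end depends on the depth. We show that shaping this end removes the loss without changing the absorber. We then include scattering in the drift-diffusion approximation and find the loss that no design can avoid, Eqs.~(\ref{eq:limit}) and (\ref{eq:Lstar}). A two-terminal photodiode attains it to leading order in a range of frequencies above the transit-time roll-off. All the results are analytic; we report no experiment or simulation.

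\section{Model}
\subsection{Loss from a Random Impulse Response}
We consider a planar photodiode without gain, recombination, or space-charge effects. A photon is absorbed with probability $\eta_0$. Its depth $x$ has a density $p(x)>0$ on $0\le x\le L$, with cumulative distribution $P(x)$ and mean $\bar x$. For a single pass of light, $p=\alpha e^{-\alpha x}/\eta_0$ and $\eta_0=1-e^{-\alpha L}$. The electron drifts toward $+x$ at speed $v_e$, and the hole toward $-x$ at speed $v_h$. We write $u=v_e+v_h$.

Let $H(\omega)$ be the Fourier transform of the output caused by one pair, and let $\av{\cdot}$ be the average over its depth and paths. The homodyne efficiency is $\eta_0[1-\Lx(\omega)]$, where the excess loss is
\begin{align}
\Lx(\omega)=1-\frac{|\av{H}|^2}{\av{|H|^2}}
=\min_{z\in\mathbb{C}}\av{|zH-1|^2}.
\label{eq:loss}
\end{align}
This is the formula of Ref.~\cite{SF}, with the unabsorbed light factored out and random paths allowed (Appendix A). It is unchanged by filtering the output. It vanishes if and only if $H(\omega)$ has the same nonzero value for all pairs, however slow the response may be.

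\subsection{Cancellation of the Effect of Distributed Absorption}
\label{sec:cancel}
We first take the transport to be deterministic, as in Ref.~\cite{SF}. We place transparent depleted layers, which we call terminations, on both sides of the absorber. The contacts are at $x_p\le0$ and $x_n\ge L$, the depleted width is $W=x_n-x_p$, and the permittivity is uniform. By the Shockley-Ramo theorem, a carrier moving at speed $v$ induces the current $qv/W$ \cite{He}.

Let $v_e$ and $v_h$ be constant in the absorber. Let $v_cs_c(t)$ be the speed of carrier $c=e,h$ at time $t$ after it leaves the absorber, with $s_c=0$ after collection. Integrating the current gives
\begin{align}
H&=\frac{q}{i\omega W}\Bigl[u-v_e\rho_e e^{-i\omega (L-x)/v_e}
-v_h\rho_h e^{-i\omega x/v_h}\Bigr],
\label{eq:H}\\
\rho_c&=1-i\omega\int_0^\infty dt\, s_c(t)\,e^{-i\omega t}.
\end{align}
The first term of Eq.~(\ref{eq:H}) is the onset of the current, and $\rho_c(\omega)$ is the spectrum of its fall. The three functions of $x$ in Eq.~(\ref{eq:H}) are linearly independent for $\omega\ne0$. Hence
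\begin{align}
\Lx(\omega)=0\iff\rho_e(\omega)=\rho_h(\omega)=0 .
\end{align}
Choosing $z=i\omega W/(qu)$ in Eq.~(\ref{eq:loss}) also gives
\begin{align}
\Lx(\omega)\le\left(\frac{v_e|\rho_e|+v_h|\rho_h|}{u}\right)^2,
\label{eq:rhobound}
\end{align}
which contains neither $L$ nor $p(x)$.

A PIN photodiode has $\rho_c=1$. Drift layers crossed at unchanged speed alter only the phase of $\rho_c$. In both cases the Riemann-Lebesgue lemma gives
\begin{align}
\lim_{\omega\to\infty}\Lx=\frac{v_e^2+v_h^2}{u^2+v_e^2+v_h^2}\ge\frac13 .
\label{eq:plateau}
\end{align}

\textit{(a) Cancellation at one frequency}.
Let each carrier cross its termination at the speed $v_c/2$ in the time $\pi/\omega_0$. The current then falls in two equal steps, half a period apart, and $\rho_c=(1+e^{-i\pi\omega/\omega_0})/2$. With these half-wave terminations, the excess loss is exactly zero at $\omega_0$ and at its odd harmonics. If the speed ratio is $s$ and the transit phase is $\pi+\phi$, then
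$|\rho_c|^2=(1-2s)^2+4s(1-s)\sin^2(\phi/2)$, so design errors enter the loss only at second order.

\textit{(b) Suppression over a band}.
Take $N$ layers on each side, each crossed in the time $\pi/\omega_0$. Let $s_c$ drop by $2^{-N}\binom{N}{j}$ at the time $j\pi/\omega_0$, for $j=0,\dots,N$. Then $\rho_c=[(1+e^{-i\pi\omega/\omega_0})/2]^N$, and
\begin{align}
\Lx(\omega)\le\cos^{2N}\frac{\pi\omega}{2\omega_0}.
\end{align}
On any band $0<\omega_1\le\omega\le\omega_2$ centered at $\omega_0$, the loss decreases exponentially with $N$. For $N=2$ it is below 1\% within $\pm20\%$ of $\omega_0$. These step patterns are borrowed from Posicast control \cite{Smith} and binomial impedance transformers \cite{Pozar}. Here they act on the fall of the current and leave its onset alone, which a filter on the output cannot do.

\textit{(c) Cancellation at all frequencies}.
If the speeds may also vary inside the absorber, take
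\begin{align}
v_e(x)=\frac{x_n-x}{\tau},\qquad v_h(x)=\frac{x-x_p}{\tau},
\label{eq:iso}
\end{align}
with any $\tau>0$. A linear velocity profile is known to give an exponential pulse \cite{Tove}. With the same $\tau$ for both carriers, their separation is $W(1-e^{-t/\tau})$ wherever they are created. Thus $H=q/(1+i\omega\tau)$ and $\Lx\equiv0$. In Appendix A we prove that Eq.~(\ref{eq:iso}) is the only profile with this property. It needs separate control of the two speeds, and we offer it only as a solution in principle.

\subsection{Limit Set by Carrier Diffusion}
\label{sec:limit}
Since distributed absorption alone sets no limit, we now include scattering. We make the following assumptions. (1) In the absorber, the carriers drift and diffuse with diffusion coefficients $D_e,D_h$. The functions $p$, $v_c$, and $D_c$ are smooth and positive on $[0,L]$, and need not be uniform. (2) Outside the absorber, the motion is any time-homogeneous strong Markov process, and carriers may return. All carriers move independently. (3) The readout is linear, time invariant, and senses only charge, so that
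\begin{align}
H=\int_0^\infty e^{-i\omega t}\,d\bigl[\psi(X_e(t))-\psi(X_h(t))\bigr].
\label{eq:readout}
\end{align}
Here $X_c(t)$ are the carrier positions, and each carrier's contribution has a finite second moment. The weighting potential $\psi(x)$ is any bounded, piecewise continuous function. It may be complex and depend on $\omega$, so it covers any number of planar electrodes combined through any linear filters.

Diffusion is weak when $\ell_c=D_c/v_c$ is small compared with $L$. We express this by writing $D_c=\epsilon\hat D_c$ and letting $\epsilon\to0$ with $L$, $p$, $v_c$, and $\hat D_c$ fixed. In Appendix B we prove that the infimum over all outer structures and readouts is
\begin{align}
\inf\Lx(\omega)=\Lx_*(\omega)\bigl[1+O(\sqrt\epsilon)\bigr],
\label{eq:limit}
\end{align}
uniformly in $\omega>0$, where
\begin{align}
\Lx_*(\omega)&=\int_0^L dx\,\frac{p(x)\,\omega^2\kappa(x)}{p(x)+\omega^2\kappa(x)},
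\label{eq:Lstar}\\
\kappa(x)&=\frac{2\bigl[\ell_eP+\ell_h(1-P)\bigr]}{u^2}.
\end{align}
Each slice of the absorber supplies the signal $p\,dx$, and the carriers that pass through it supply the noise $\omega^2\kappa\,dx$. The best readout weights the slices as a Wiener filter does.

For constant $v_c,D_c$ and $\omega^2\kappa\ll p$, we have $\Lx_*\simeq\omega^2\sigma^2$ with
\begin{align}
\sigma^2=\int_0^L dx\,\kappa=\frac{2(D_eT_e+D_hT_h)}{u^2},
\label{eq:sigma}
\end{align}
where $T_e=(L-\bar x)/v_e$ and $T_h=\bar x/v_h$. The PIN loss from Eq.~(\ref{eq:H}) depends on frequency through $\omega L/u$ when the shape of $p$ is fixed. The bandwidth at a given small loss therefore changes from the order of $u/L$ to the order of $u/\sqrt{L\ell_c}$.

In this regime the optimal readout has a simple form,
\begin{align}
I=\frac{L}{u}\frac{dI_0}{dt}+\frac{v_e}{u}I_e+\frac{v_h}{u}I_h .
\end{align}
Here $I_0$ is the current induced across the absorber. The currents $I_e$ and $I_h$ count the carriers leaving it, and would be sensed behind screening electrodes like Frisch grids \cite{He}. These two terms cancel the falling edges of the first.

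For single-pass absorption and constant $v_c,D_c$, Eq.~(\ref{eq:Lstar}) becomes
\begin{align}
\Lx_*=\int_0^1\frac{\nu\,dP}{\eta_0^{-1}-P+\nu},\qquad
\nu=\frac{\omega^2\kappa}{\alpha}.
\label{eq:beer}
\end{align}
Where the Einstein relation holds, $\ell_e=\ell_h=k_BT/(qE)$ at temperature $T$ and field $E$, and $\nu$ is independent of $P$. For a thick absorber ($\eta_0\to1$ after $\epsilon\to0$), we obtain
\begin{align}
\Lx_*=\frac{\omega^2}{\omega_D^2}\ln\left(1+\frac{\omega_D^2}{\omega^2}\right),\quad
\omega_D=u\sqrt{\frac{\alpha qE}{2k_BT}} .
\label{eq:material}
\end{align}
The frequency $\omega_D$ replaces the scale $\alpha u$ of the PIN photodiode.

\subsection{Half-Wave Terminations with Diffusion}
The limit can be approached without extra electrodes. Consider the two-terminal device of Sec.~\ref{sec:cancel}(a), with $D_c$ constant along each carrier's path. We assume that electrons are reflected at $x=0$ and holes at $x=L$, as by band offsets.

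In Appendix C we show that, at any design frequency $\omega$, the speed and thickness of each termination can be tuned to cancel the falling edge in the presence of diffusion. If $\omega D_c/v_c^2\le1/(8\pi)$ for both carriers, the tuned device obeys
\begin{align}
\frac{\Lx}{1-\Lx}\le\left(\frac{\sqrt\Gamma+r}{1-r}\right)^2
\label{eq:hw}
\end{align}
whenever $r<1$, where
\begin{align}
\Gamma&=\omega^2\sigma^2+\frac{4\pi\omega(D_e+D_h)+44\,\omega^2(\ell_e^2+\ell_h^2)}{u^2},\\
r&=\frac{4\omega}{u}\sqrt{\max p}\,\bigl(\ell_e^{3/2}+\ell_h^{3/2}\bigr).
\end{align}
This bound involves no expansion in $\epsilon$. For weak diffusion and $u/L\ll\omega\ll1/\sigma$, the term $\omega^2\sigma^2$ dominates. In this range, Eq.~(\ref{eq:limit}) shows that the half-wave device is optimal to leading order among all the structures and readouts of Sec.~\ref{sec:limit}.

\section{Example}
We evaluate the formulas for the absorber considered in Ref.~\cite{SF}: Si with $L=100\,\um$, $E=1$\,MV/m, and 860\,nm light entering at $x=0$. We take $\alpha=0.048\,\um^{-1}$ \cite{Green}, and $v_e=65\,\um$/ns and $v_h=34\,\um$/ns from the velocity-field curves quoted in Ref.~\cite{Riegler}. For diffusion we adopt the low-field values at 300\,K, $D_e=3.7\,\um^2$/ns and $D_h=1.2\,\um^2$/ns. Then $\eta_0=99.2\%$, $\bar x=20.0\,\um$, $\ell_c/L<6\times10^{-4}$, and $\sigma=33$\,ps.

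\begin{table}[tb]
\centering
\begin{tabular}{lrrr}
\hline\hline
 & 500\,MHz & 750\,MHz & 1\,GHz\\
\hline
PIN, no diffusion & 17\% & 56\% & 21\%\\
half-wave, with diffusion & $\le3.0\%$ & $\le5.2\%$ & $\le7.8\%$\\
diffusion limit $\Lx_*$ & 1.0\% & 2.1\% & 3.5\%\\
\hline\hline
\end{tabular}
\caption{Excess loss of the same absorber at the same field. The rows follow from Eqs.~(\ref{eq:loss}) and (\ref{eq:H}) with $\rho_c=1$, Eq.~(\ref{eq:hw}), and Eq.~(\ref{eq:beer}). The terminations are tuned separately for each frequency. The last row is the leading term of Eq.~(\ref{eq:limit}); its correction has not been evaluated for these parameters.}
\label{tab:loss}
\end{table}

Table~\ref{tab:loss} shows the results. The PIN value at 500\,MHz, obtained without fitting, is comparable to the measured 14\% \cite{SF}. The terminations reduce the loss by more than a factor of five at 500\,MHz, and by more than a factor of ten at 750\,MHz, near the dip in the PIN gain.

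At 500\,MHz the electron and hole terminations are about 33\,\um{} and 17\,\um{} thick. Their lower speeds could be set by doped sheets that reduce the field. The signal per pair falls from $0.39q$ to $0.21q$, while the capacitance falls by one third. The demand on the amplifier is therefore somewhat higher, and amplifier noise is not included in the table.

The main practical difficulty is the front termination, which must be transparent and must accept holes. For Si at 860\,nm this requires a heterostructure, which we have idealized by keeping the permittivity and $D_h$ unchanged. The rear termination receives less than 1\% of the light and could be made of Si. Setting only $\rho_e=0$ already lowers the high-frequency value in Eq.~(\ref{eq:plateau}) from 35\% to $v_h^2/(u^2+v_h^2)=11\%$.

The improvement is largest for weakly absorbing materials, where $L/\ell_c$ is large. It does not make a thick absorber as fast as a thin waveguide photodiode, and the drift-diffusion model does not apply to absorbers thin enough for ballistic transport.

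\section{Conclusion}
The excess loss from distributed absorption depends on how the photocarriers are brought to rest. We have shown that it can be removed at one frequency by half-wave terminations, suppressed over a band by multilayers, and removed at all frequencies by a unique velocity profile. The loss that remains is due to carrier diffusion. For planar photodiodes with linear electrical readout and weak diffusion, its minimum is Eq.~(\ref{eq:Lstar}), which reduces to Eq.~(\ref{eq:material}) for a thick absorber obeying the Einstein relation. The predicted notch in the loss spectrum could be tested by the comparison of signal gain and shot noise used in Ref.~\cite{SF}.

\section*{Appendix A: Excess Loss and Its Exact Cancellation}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\subsection*{Loss formula}
In the beamsplitter model of Ref.~\cite{SF}, the vacuum inputs do not contribute to normally ordered correlations. The counting statistics are therefore those of photons routed independently to the slices of the absorber, and the standard shot-noise calculation applies.

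With a strong local oscillator of flux $\Phi$, the incident photon flux has the spectrum $\Phi S(\omega)$, where $S$ is the quadrature spectrum normalized to vacuum. Each photon gives an independent response, which is zero if the photon is not absorbed. The mean response $\eta_0\av{H}$ filters the flux. The deviations from it are uncorrelated with each other and with the flux. The output spectrum is thus
\begin{align}
\Phi\eta_0^2|\av{H}|^2S+\Phi\bigl[\eta_0\av{|H|^2}-\eta_0^2|\av{H}|^2\bigr].
\end{align}
Dividing by its value at $S=1$ gives $\eta S+1-\eta$, with $\eta=\eta_0|\av{H}|^2/\av{|H|^2}$. The added noise is Gaussian for large $\Phi$ and is equivalent to an optical loss \cite{Appel,SF}. Minimizing the quadratic function of $z$ gives the second form of Eq.~(\ref{eq:loss}).

\subsection*{Uniqueness of the lossless profile}
Let the transport be deterministic, with $v_c$ positive and piecewise continuous on $(x_p,x_n)$. Then $H=H_e+H_h$, where
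\begin{align}
H_e(\omega;x)=\frac qW\int_x^{x_n}dy\,\exp\left(-i\omega\int_x^y\frac{dx'}{v_e}\right),
\end{align}
and $H_h$ is the corresponding integral over $(x_p,x)$. Their derivatives in $x$ are
\begin{align}
H_e'=-\frac qW+\frac{i\omega H_e}{v_e},\qquad
H_h'=\frac qW-\frac{i\omega H_h}{v_h}.
\label{eq:deriv}
\end{align}
Suppose $\Lx\equiv0$. Then $H'=0$ in the absorber, so $H_e=(v_e/u)H$ for $\omega\ne0$. As $\omega\to0$, $H\to q$ and $H_e\to q(x_n-x)/W$. Hence $v_e/u=(x_n-x)/W$.

Substituting $H_e=(x_n-x)H/W$ in Eq.~(\ref{eq:deriv}) gives $H=q/(1+i\omega W/u)$. Since $H$ is independent of $x$, $u$ is a constant, which we call $W/\tau$. Inverting the Fourier transform $H_e$ now shows that the electron follows $x_n-X_e(t)=(x_n-x)e^{-t/\tau}$ for all $t$. This is Eq.~(\ref{eq:iso}) at every point that electrons visit. The same argument applies to holes.

\section*{Appendix B: Proof of the Diffusion Limit}
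\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
We use standard It\^o calculus \cite{KS} and write $\|Y\|^2=\av{|Y|^2}$. Spatial integrals without limits are over $[0,L]$. We choose units with $L=1$ and $v_c$ of order one. Constants in $O(\cdot)$ depend on the fixed profiles, and not on $\epsilon$, $\omega$, $\psi$, or the outer structure.

Let $\chi_*=[1/p+1/(\omega^2\kappa)]^{-1}$ be the integrand of Eq.~(\ref{eq:Lstar}). Both $p$ and $\kappa/\epsilon$ are fixed smooth positive functions. Hence $\chi_*(x)$ and $\Lx_*$ lie between constant multiples of $\epsilon\omega^2/(1+\epsilon\omega^2)$, and
\begin{align}
\chi_*,\ \chi_*'=O(\Lx_*),\qquad \Lx_*/\omega^2=O(\epsilon).
\label{eq:orders}
\end{align}

\subsection*{Inequality for an arbitrary readout}
The factor $z$ in Eq.~(\ref{eq:loss}) can be absorbed in $\psi$, so it suffices to bound $\|H-1\|^2$ for all $\psi$. For a pair created at $x$, write $H=Y_e-Y_h$ with
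\begin{align}
Y_c=\psi(x)+\int_0^\infty e^{-i\omega t}\,d\psi(X_c(t)).
\end{align}
The integral is defined by integration by parts. Let $f_c(x)$ be the mean of $Y_c$ given $x$, and let $M=f_e-f_h$. By the Markov property, the mean of $Y_c$ given the path up to time $t$ is
\begin{align}
i\omega\int_0^t dt'\,e^{-i\omega t'}\psi(X_c(t'))+e^{-i\omega t}f_c(X_c(t)).
\label{eq:mart}
\end{align}
We stop this martingale when the carrier first leaves $(0,L)$. The Feynman-Kac formula gives, in the absorber,
\begin{align}
i\omega f_c\mp v_cf_c'-(D_cf_c')'=i\omega\psi ,
\end{align}
with the upper sign for electrons. The outer structure enters only through the boundary values of $f_c$. Both carriers see the same $\psi$, so subtraction eliminates it:
\begin{align}
i\omega M=v_ef_e'+v_hf_h'+(D_ef_e'-D_hf_h')' .
\label{eq:constraint}
\end{align}

The increment of Eq.~(\ref{eq:mart}) is $e^{-i\omega t}\sqrt{2D_c}\,f_c'\,dB_c$, where $B_c$ is a Brownian motion. The variance of $Y_c$ given $x$ is at least that of the stopped martingale. The two carriers are independent given $x$, so the It\^o isometry yields
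\begin{align}
\|H-1\|^2\ge\int dx\Bigl[p|1-M|^2+\sum_c2D_cn_c|f_c'|^2\Bigr].
\label{eq:cost}
\end{align}
Here $n_c(x)dx$ is the mean time spent in $dx$ before the first exit. The last term has the form familiar from the impedance-field method \cite{SCJ}.

Let $\chi$ and $\zeta$ be real Lipschitz functions that vanish near $0$ and $L$, and define
\begin{align}
J_e=v_e\chi-D_e\chi'+\zeta,\qquad J_h=v_h\chi+D_h\chi'-\zeta .
\end{align}
We multiply Eq.~(\ref{eq:constraint}) by $\chi$ and the identity $(M-1)'=f_e'-f_h'$ by $\zeta$. Integrating by parts and combining the two gives
\begin{align}
\int dx\,\chi=\int dx\Bigl[\Bigl(\chi-\frac{\zeta'}{i\omega}\Bigr)(1-M)
+\sum_c\frac{J_cf_c'}{i\omega}\Bigr].
\end{align}
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:cost}) now imply
\begin{align}
\Lx&\ge\frac1Q\left(\int dx\,\chi\right)^2,
\label{eq:dual}\\
Q&=\int dx\left[\frac{\chi^2}{p}+\frac{\zeta'^2}{\omega^2p}
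+\sum_c\frac{J_c^2}{2\omega^2D_cn_c}\right].
\end{align}
This holds for any strength of diffusion. It is close in spirit to fluctuation-response inequalities \cite{Dechant}; the ingredient specific to photodiodes is Eq.~(\ref{eq:constraint}).

\subsection*{Lower bound}
The density $n_e$ solves $v_en_e-D_en_e'=P-\beta$ with $n_e(0)=n_e(L)=0$, where $\beta$ is the probability of exit at $x=0$. Thus
\begin{align}
n_e(x)=\int_x^L\frac{dy}{\ell_e(y)}\,
e^{-\int_x^ydx'/\ell_e}\;\frac{P(y)-\beta}{v_e(y)} .
\label{eq:n}
\end{align}
The kernel decays exponentially over a length $O(\epsilon)$, and its integral is $1-\exp(-\int_x^Ldx'/\ell_e)$. The condition $n_e(0)=0$ therefore gives $\beta=O(\epsilon)$.

Put $\delta=\sqrt\epsilon$. On $[\delta,L-\delta]$ we have $n_e=P/v_e+O(\epsilon)$ and $P\ge\delta\min p$. Holes are treated in the same way. On this interval,
\begin{align}
2D_cn_c=a_c[1+O(\delta)],\qquad a_c^{-1}=O(\epsilon^{-1}\delta^{-1}),
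\end{align}
where $a_e=2\ell_eP$, $a_h=2\ell_h(1-P)$, and $a_e+a_h=u^2\kappa$.

Let $w(x)$ be zero within $\delta$ of either end, one beyond $2\delta$, and linear in between. We choose
\begin{align}
\chi=w\chi_*,\qquad \zeta=\Bigl(\frac{a_e}{u\kappa}-v_e\Bigr)\chi ,
\end{align}
so that $J_c=a_c\chi/(u\kappa)\mp D_c\chi'$. By Eq.~(\ref{eq:orders}), $\int dx\,\chi=\Lx_*[1+O(\delta)]$, and the integrals of $\chi'^2$ and $\zeta'^2$ are $O(\Lx_*^2/\delta)$.

If $\zeta'$ and $D_c\chi'$ are dropped, $Q$ equals $1+O(\delta)$ times
\begin{align}
\int dx\,\chi^2\left(\frac1p+\frac1{\omega^2\kappa}\right)=\int dx\,w^2\chi_*\le\Lx_* .
\end{align}
The dropped terms satisfy
\begin{align}
\int dx\,\frac{\zeta'^2}{\omega^2p}=O(\delta\Lx_*),\quad
\int dx\,\frac{(D_c\chi')^2}{\omega^2a_c}=O(\delta^2\Lx_*).
\end{align}
The cross terms in $J_c^2$ then contribute $O(\delta\Lx_*)$ by the Cauchy-Schwarz inequality. Hence $Q\le\Lx_*[1+O(\delta)]$, and Eq.~(\ref{eq:dual}) gives $\Lx\ge\Lx_*[1-O(\sqrt\epsilon)]$.

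\subsection*{Readout that attains the bound}
Let the electron be collected at $L$ and reflected at $0$, and conversely for the hole. We now define $M$ and $f_c$, up to a common additive constant in $f_c$, by
\begin{align}
M=\frac{p}{p+\omega^2\kappa},\quad f_e'=\frac{i\omega M+v_hM'}{u},\quad f_h=f_e-M .
\end{align}
Then $f_h'=(i\omega M-v_eM')/u$ and $v_ef_e'+v_hf_h'=i\omega M$. We can therefore set, in the absorber,
\begin{align}
\psi=f_e-\frac{v_ef_e'}{i\omega}=f_h+\frac{v_hf_h'}{i\omega}.
\end{align}
On the electron and hole contacts we set $\psi=f_e(L)$ and $\psi=f_h(0)$, respectively. It\^o's formula for $e^{-i\omega t}f_e(X_e)$, up to the collection time $t_e$, gives $Y_e=f_e(x)+N_e+R_e$, where
\begin{align}
N_e&=\int_0^{t_e}e^{-i\omega t}\sqrt{2D_e}\,f_e'\,dB_e,\\
R_e&=\int_0^{t_e}e^{-i\omega t}\bigl[(D_ef_e')'\,dt+f_e'(0)\,d\Lambda\bigr].
\end{align}
Here $\Lambda$ is the accumulated displacement supplied by the reflecting boundary. The hole has the same decomposition.

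The occupation density is now Eq.~(\ref{eq:n}) with $\beta=0$, so $n_e\le P/v_e+O(\epsilon)$. Since $M$ is real and $M'=O(\Lx_*)$,
\begin{align}
&\|M-1+N_e-N_h\|^2\nonumber\\
&\quad\le\int dx\bigl[p(1-M)^2+\omega^2\kappa M^2\bigr]+O(\epsilon\Lx_*).
\end{align}
The integral on the right is exactly $\Lx_*$.

It remains to bound $R_c$. For any fixed starting point, Eq.~(\ref{eq:n}) with $P$ replaced by a step function gives $n_e\le1/\min v_e$. Thus the mean of $t_e$ is $O(1)$, and the mean of $\Lambda$, which is $D_e(0)n_e(0)$, is $O(\epsilon)$. If a nonnegative continuous additive functional has mean at most $U$ from every starting point, Kac's moment formula bounds its second moment by $2U^2$ \cite{FP}. Hence $\|t_e\|=O(1)$ and $\|\Lambda\|=O(\epsilon)$.

Both $f_c'$ and $f_c''$ are $O[\omega/(1+\epsilon\omega^2)+\Lx_*]$, which is $O(\sqrt{\Lx_*/\epsilon})$. It follows that $\|R_c\|=O(\sqrt{\epsilon\Lx_*})$. The triangle inequality gives $\Lx\le\|H-1\|^2\le\Lx_*[1+O(\sqrt\epsilon)]$, which completes the proof of Eq.~(\ref{eq:limit}).

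\section*{Appendix C: Details of the Half-Wave Termination}
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
We treat the electron and drop its index; the hole is its mirror image. The drift speed $v(x)$ is $v$ in the absorber and $v_1$ in the termination, $0<y=x-L<b$.

\subsection*{Tuning of the speed and thickness}
Let $F(y)$ solve
\begin{align}
DF''+v_1F'=i\omega F,\quad F(0)=1,\quad F'(0)=0 .
\label{eq:F}
\end{align}
The derivative of $e^{v_1y/D}F^*F'$ is $e^{v_1y/D}(|F'|^2+i\omega|F|^2/D)$. Hence $|F|$ increases, and $F'/F=k+i\theta'$ with $k,\theta'>0$ for $y>0$, where $\theta=\arg F$. Equation~(\ref{eq:F}) becomes
\begin{align}
D\theta''+(v_1+2Dk)\theta'&=\omega,
\label{eq:theta}\\
Dk'+(v_1+Dk)k&=D\theta'^2 .
\end{align}
Since $\theta'$ and $k$ start from zero, these imply $\theta'\le\omega/v_1$ and $k\le D\omega^2/v_1^3$. Put $\gamma=\omega D/v_1^2$. Integrating Eq.~(\ref{eq:theta}) gives $\theta\le\omega y/v_1\le\gamma+(1+2\gamma^2)\theta$. Thus $\theta$ reaches $\pi$ at a unique point, which we take as $b$. It depends continuously on $v_1$, and
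\begin{align}
\pi\le\omega b/v_1\le\pi+\gamma+2\pi\gamma^2 .
\label{eq:b}
\end{align}

The continuous function $v_1[1+1/|F(b)|]$ lies strictly between $v_1$ and $2v_1$. It therefore equals $v$ for some $v_1\in(v/2,v)$, which we choose. Since $\ln|F(b)|\le\gamma\omega b/v_1$, we recover $v_1=v/2$ and $b/v_1=\pi/\omega$ as $D\to0$.

Put $\tilde F=F/|F(b)|$. Define $m=v/(i\omega)$ in the absorber and $m=v_1(1+\tilde F)/(i\omega)$ in the termination. This function is continuously differentiable and vanishes at the contact. With $g=1+m'$, it satisfies
\begin{align}
Dg'+v(x)g=i\omega m .
\label{eq:g}
\end{align}
It\^o's formula for $e^{-i\omega t}m(X)$ then gives, for any starting point in the absorber,
\begin{align}
\int_0^{t_e}\!e^{-i\omega t}dX=\frac{v}{i\omega}
+\int_0^{t_e}\!e^{-i\omega t}\bigl[\sqrt{2D}\,g\,dB+d\Lambda\bigr].
\label{eq:decomp}
\end{align}
The left side is $W/q$ times the electron's contribution to $H$. The first term on the right does not depend on the depth.

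\subsection*{Residual noise}
The Brownian term in Eq.~(\ref{eq:decomp}) has zero mean and variance $2D\int_0^{L+b}dx\,n|g|^2$. The occupation density solves $v(x)n-Dn'=P$, with $P=1$ in the termination and $n=0$ at the contact. As in Eq.~(\ref{eq:n}), $n\le1/v_1$.

In the absorber $g=1$, and integrating the equation for $n$ gives $v\int_0^Ldx\,n\le L-\bar x+D/v_1$. The absorber thus contributes at most $2DT_e+4\ell^2$ to the variance.

In the termination, we multiply Eq.~(\ref{eq:g}) by $g^*$ and integrate the real part. Using $g=1$ at $y=0$ and $2\,\mathrm{Re}[g^*(1+\tilde F)]\le|g|^2+|1+\tilde F|^2$, we find
\begin{align}
\int_0^bdy\,|g|^2\le\frac D{v_1}+\int_0^bdy\,|1+\tilde F|^2\le\frac D{v_1}+2b .
\end{align}
The last step uses $|\tilde F|\le1$ and $\omega\,\mathrm{Re}\int_0^bdy\,F=D\theta'(b)F(b)<0$, which follows by integrating Eq.~(\ref{eq:F}). The termination thus contributes at most $4Db/v_1+2D^2/v_1^2$. The assumption $\omega D/v^2\le1/(8\pi)$ implies $\gamma\le1/(2\pi)$, so Eq.~(\ref{eq:b}) bounds this contribution by $4\pi D/\omega+40\ell^2$.

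For the reflection term, the drift is at least $v/2$ everywhere. Skorokhod's formula \cite{KS} gives
\begin{align}
\Lambda\le\sup_{t\ge0}\max\bigl\{0,\,-x-vt/2-\sqrt{2D}\,B(t)\bigr\}.
\end{align}
The right side exceeds $\xi>0$ with probability $e^{-(x+\xi)/(2\ell)}$. Hence $\av{\Lambda^2}\le8\ell^2\av{e^{-x/(2\ell)}}\le16\ell^3\max p$.

Adding the two carriers, whose Brownian terms are uncorrelated, we obtain
\begin{align}
\frac{i\omega W}{qu}H=1+Z+R,
\end{align}
with $\av{Z}=0$, $\|Z\|^2\le\Gamma$, and $\|R\|\le r$. The standard deviation of this quantity is at most $\sqrt\Gamma+r$, and the modulus of its mean is at least $1-r$. By Eq.~(\ref{eq:loss}), $\Lx/(1-\Lx)$ is the squared ratio of the standard deviation to the modulus of the mean. This proves Eq.~(\ref{eq:hw}).

\begin{thebibliography}{99}
\bibitem{Yuen} H. P. Yuen and V. W. S. Chan, Opt. Lett. \textbf{8}, 177 (1983).
\bibitem{Menicucci} N. C. Menicucci, Phys. Rev. Lett. \textbf{112}, 120504 (2014).
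\bibitem{Tasker} J. F. Tasker \textit{et al.}, Nat. Photonics \textbf{15}, 11 (2021).
\bibitem{Wilken} D. Wilken, J. Junker, and M. Heurs, Appl. Phys. Lett. \textbf{127}, 144001 (2025).
\bibitem{Yoon} Y.-D. Yoon, C. Roh, G. Gwak, and Y.-S. Ra, arXiv:2605.14858.
\bibitem{Inoue} A. Inoue \textit{et al.}, Appl. Phys. Lett. \textbf{122}, 104001 (2023).
\bibitem{Bullock} M. S. Bullock \textit{et al.}, arXiv:2612.35712.
\bibitem{Sun} W. Sun \textit{et al.}, Phys. Rev. Lett. \textbf{113}, 203901 (2014).
\bibitem{SF} T. Serikawa and A. Furusawa, ``Excess loss in homodyne detection originating from distributed photocarrier generation in photodiodes,'' arXiv:1809.04319.
\bibitem{Riegler} W. Riegler and G. Aglieri Rinella, ``Time resolution of silicon pixel sensors,'' arXiv:1706.04883.
\bibitem{Mahabadi} S. E. Jamali Mahabadi \textit{et al.}, Opt. Express \textbf{27}, 3717 (2019).
\bibitem{Effenberger} F. J. Effenberger and A. M. Joshi, J. Lightwave Technol. \textbf{14}, 1859 (1996).
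\bibitem{He} Z. He, Nucl. Instrum. Methods Phys. Res. A \textbf{463}, 250 (2001).
\bibitem{Smith} O. J. M. Smith, Proc. IRE \textbf{45}, 1249 (1957).
\bibitem{Pozar} D. M. Pozar, \textit{Microwave Engineering}, 4th ed. (Wiley, 2012), Chap.~5.
\bibitem{Tove} P. A. Tove and K. Falk, Nucl. Instrum. Methods \textbf{12}, 278 (1961).
\bibitem{Green} M. A. Green and M. J. Keevers, Prog. Photovolt. \textbf{3}, 189 (1995).
\bibitem{Appel} J. Appel, D. Hoffman, E. Figueroa, and A. I. Lvovsky, Phys. Rev. A \textbf{75}, 035802 (2007).
\bibitem{KS} I. Karatzas and S. E. Shreve, \textit{Brownian Motion and Stochastic Calculus}, 2nd ed. (Springer, 1991).
\bibitem{SCJ} W. Shockley, J. A. Copeland, and R. P. James, in \textit{Quantum Theory of Atoms, Molecules, and the Solid State}, edited by P.-O. L\"owdin (Academic, 1966).
\bibitem{Dechant} A. Dechant, Phys. Rev. Lett. \textbf{136}, 207101 (2026).
\bibitem{FP} P. J. Fitzsimmons and J. Pitman, Stochastic Process. Appl. \textbf{79}, 117 (1999).
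\end{thebibliography}

\end{document}
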